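\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Ms}{\mathcal M_{\mathrm{sym}}}
\newcommand{\I}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frk}{\mathfrak k}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\allowdisplaybreaks
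\title{Optimal Gaussian bounds for the Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of the Gaussian lower bound for the Kolmogorov equation with rough coefficients. If $\E$ is the kinetic energy between two points and $\lambda$ is the lower ellipticity constant, the exponent is $\E/\lambda+O(\E^{1/3})$. Neither the constant $1/\lambda$ nor, in dimension at least two, the power $1/3$ can be improved. For symmetric coefficients we compute the pointwise infimum and supremum of all fundamental solutions up to multiplicative constants. The proof transports Nash's $G$ functional along Gaussian bridges and pairs it with a weighted energy estimate.
\end{abstract}
\maketitle

\section{Introduction}

We study the fundamental solution $\Gamma_\fra(t,x,v,s,y,w)$, $s<t$, of the Kolmogorov equation
\begin{equation}\label{eq:kol}
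(\partial_t+v\cdot\nabla_x)f-\nabla_v\cdot(\fra\nabla_vf)=0,\qquad (t,x,v)\in\R^{1+2d}.
\end{equation}
Fix $0<\lambda\le\Lambda$. Let $\M$ be the class of measurable $\fra\colon\R^{1+2d}\to\R^{d\times d}$ such that, for all $\xi\in\R^d$,
\begin{align}
\langle\fra\xi,\xi\rangle&\ge\lambda\abs\xi^2,\tag{\textbf{H1}}\\
\abs{\fra\xi}^2&\le\Lambda\langle\fra\xi,\xi\rangle.\tag{\textbf{H2}}
\end{align}
The subclass $\Ms$ consists of the symmetric $\fra$, for which these conditions read $\lambda\,\id\le\fra\le\Lambda\,\id$. Throughout, $c,C>0$ and the constants implicit in $\asymp$ and $O(\cdot)$ depend only on $d,\lambda,\Lambda$. We put
\[
X=\frac{x-y-(t-s)w}{(t-s)^{3/2}},\qquad V=\frac{v-w}{(t-s)^{1/2}},\qquad \E=\frac14\abs V^2+3\Big|X-\frac V2\Big|^2 .
\]
For $\fra=\kappa\,\id$ the fundamental solution is Kolmogorov's kernel
\[
\Gamma_\kappa=\Big(\frac{\sqrt3}{2\pi\kappa(t-s)^2}\Big)^d\ee^{-\E/\kappa}.
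\]

In the parabolic setting, two-sided Gaussian bounds for rough coefficients are due to Aronson \cite{Ar}. Fabes and Stroock \cite{FS} derived them from the $G$ bound of Nash \cite{Na}. The constants in the exponent were studied afterwards. Davies \cite{Da} obtained the optimal constant in the upper bound up to an arbitrarily small loss, and Sikora \cite{Si} proved sharp polynomial corrections to that bound for self-adjoint operators. Lower bounds with the correct leading term go back to Norris and Stroock \cite{NS} and Norris \cite{No}.

In the kinetic setting, the known estimate for $\fra\in\M$ is
\begin{equation}\label{eq:known}
\frac{c}{(t-s)^{2d}}\,\ee^{-C\E}\le\Gamma_\fra\le\frac{C}{(t-s)^{2d}}\,\ee^{-c\E}.
\end{equation}
Existence and the upper bound are proved by Auscher, Imbert and Niebel \cite{AIN}; see also \cite{LP}. The lower bound is \cite[Theorem~1.2]{DN}, which Dietert and Niebel deduce from a kinetic $G$ bound. It was obtained earlier, in more restrictive settings, in \cite{LPP,AR} by iterating the Harnack inequality \cite{GIMV}. The optimal dependence of the Harnack constant on $\lambda,\Lambda$ is found in \cite{DMNZ}. Recent work treats friction terms \cite{Ga}, unbounded lower order terms \cite{Au} and non-local diffusion \cite{AN}. The available lower bounds come from chaining, which loses a fixed factor in each of about $\E$ steps. They therefore determine $\Gamma_\fra$ only up to a factor $\ee^{C\E}$. To our knowledge, the optimal constants in the exponents of \eqref{eq:known} have not been identified before.

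\bigskip

In this article we identify these constants and also the next term of the lower bound. The corrections involve the quantity
\[
H=\big(1+\abs{3X-V}^2+\E^{1/3}\big)\big(1+\abs{3X-2V}^2+\E^{1/3}\big).
\]
It satisfies $H\le C(1+\E)^2$, and $H\asymp(1+\E)^2$ when, for instance, $X=0$. Our first result holds under the hypotheses of \cite{DN}.

\begin{theorem}\label{thm:gen}
For every $\fra\in\M$, all $s<t$ and all $x,v,y,w\in\R^d$,
\begin{equation}\label{eq:gen}
c\,\ee^{-C\E^{1/3}}\,\Gamma_\lambda\le\Gamma_\fra\le C\,H^d\,\Gamma_\Lambda .
\end{equation}
If $d\ge2$ and $\lambda<\Lambda$, the lower bound is optimal at every pair of points, in the sense that
\begin{equation}\label{eq:genopt}
\inf_{\fra\in\M}\Gamma_\fra\le C\,\ee^{-c\E^{1/3}}\,\Gamma_\lambda .
\end{equation}
\end{theorem}

The correction $\E^{1/3}$ is produced by the skew-symmetric part of $\fra$. Without that part, both envelopes can be computed up to constants.

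\begin{theorem}\label{thm:sym}
For all $d\ge1$, all $s<t$ and all $x,v,y,w\in\R^d$,
\begin{align*}
\inf_{\fra\in\Ms}\Gamma_\fra&\asymp H^{-(d-1)(\sqrt{\Lambda/\lambda}-1)}\,\Gamma_\lambda,\\
\sup_{\fra\in\Ms}\Gamma_\fra&\asymp H^{(d-1)(1-\sqrt{\lambda/\Lambda})}\,\Gamma_\Lambda .
\end{align*}
\end{theorem}

In particular, for $\lambda<\Lambda$ the comparison $c\,\Gamma_\lambda\le\Gamma_\fra\le C\,\Gamma_\Lambda$ holds throughout $\M$ when $d=1$. When $d\ge2$, each half of it fails even in $\Ms$. Two questions are left open, both for non-symmetric $\fra$. We do not match the constants in front of $\E^{1/3}$ in \eqref{eq:gen} and \eqref{eq:genopt}, and we do not claim that the power of $H$ in \eqref{eq:gen} is optimal.

The proof uses \eqref{eq:known} as an input, but only on one short time interval at each end of the trajectory of minimal energy (Section~\ref{sec:traj}). In between, we move the weight of Nash's functional along a Gaussian bridge centred on that trajectory (Section~\ref{sec:G}). No chaining is needed, and optimising the width of the bridge gives the lower bounds (Section~\ref{sec:lower}). The upper bounds come from a weighted $L^2$ estimate (Section~\ref{sec:upper}). Each of the two methods, applied to a suitable coefficient, shows that the other one is sharp.

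Several ingredients are borrowed. Following a path with Nash's functional is in the spirit of \cite{NS,No}. The resulting cost, a kinetic energy plus a Fisher information, is familiar from Schr\"odinger bridges \cite{CGP}. The weighted estimate is the method of Aronson and Davies, brought to \eqref{eq:kol} in \cite{LP,AIN}. We strengthen it by adding a divergence, as in the classical proof of Hardy's inequality.

\section{The minimal kinetic trajectory}\label{sec:traj}

Besides \eqref{eq:known}, we use the following facts from \cite[Theorems~4.12, 4.14 and 4.15]{AIN}. The kernel $\Gamma_\fra$ satisfies the Chapman--Kolmogorov identity. As a function of $(t,x,v)$ it is a weak solution of \eqref{eq:kol}, which belongs to $C_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ and satisfies the energy equality on compact subintervals of $(s,\infty)$. As a function of $(s,y,w)$ it solves the adjoint equation in the same sense. By the local H\"older estimate for both equations \cite{GIMV,DMNZ}, it has a continuous version on $\{s<t\}$, and we always use this version.

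For a symmetric matrix $A\ge0$ we write $\abs\xi_A^2=\langle A\xi,\xi\rangle$. Split $\fra=\frs+\frk$ into its symmetric and skew-symmetric parts. Condition (\textbf{H2}) says that $\|\fra\frs^{-1/2}\|^2\le\Lambda$, that is,
\begin{equation}\label{eq:H2}
\fra\frs^{-1}\fra^T=\frs+\frk^T\frs^{-1}\frk\le\Lambda\,\id .
\end{equation}
In particular, $\M$ is closed under transposition.

Both classes are invariant under kinetic scaling and Galilean translations. It is therefore enough to estimate
\[
\Gamma_*:=\Gamma_\fra(1,X,V,0,0,0).
\]
We may assume $\E\ge1$, since otherwise both theorems follow from \eqref{eq:known}. Let
\[
u(t)=6X-2V+t(6V-12X),
\]
and let $\bar z=(\bar x,\bar v)$ solve $\dot{\bar x}=\bar v$, $\dot{\bar v}=u$, $\bar z(0)=0$. Then $\bar z(1)=(X,V)$ and $\frac14\int_0^1\abs u^2\dx t=\E$. We define two time scales by
\[
\tau_i=\tfrac14\big(1+\abs{u(i)}^2+\abs{\dot u}^{2/3}\big)^{-1},\qquad i=0,1.
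\]
Since $\E\asymp\abs{u(i)}^2+\abs{\dot u}^2\asymp\abs{u(0)}^2+\abs{u(1)}^2$, we have
\begin{equation}\label{eq:tau}
H\asymp(\tau_0\tau_1)^{-1},\qquad \min\{\tau_0,\tau_1\}\asymp\E^{-1}.
\end{equation}

From now on $z=(x,v)$ denotes the deviation from $\bar z(t)$. We set
\[
f(t,z)=\Gamma_\fra(t,\bar z(t)+z,0,0),\qquad g(t,z)=\Gamma_\fra(1,\bar z(1),t,\bar z(t)+z),
\]
and we write $\fra$ also for $\fra(t,\bar z(t)+z)$. This shift is a bijection of $\M$ and of $\Ms$. With
\[
Y=\partial_t+v\cdot\nabla_x,\qquad Z=Y-u(t)\cdot\nabla_v,
\]
we have, for $0<t<1$,
\begin{equation}\label{eq:frame}
Zf=\nabla_v\cdot(\fra\nabla_vf),\qquad -Zg=\nabla_v\cdot(\fra^T\nabla_vg),\qquad \Gamma_*=\int_{\R^{2d}}f(t,z)g(t,z)\dx z .
\end{equation}
The \emph{reflection} $\check g(t,x,v)=g(1-t,x,-v)$ solves the equation of $f$ with $u(1-t)$ in place of $u$ and $\fra^T(1-t,x,-v)$ in place of $\fra$. It exchanges $\tau_0$ and $\tau_1$. Finally, let $S_t=\operatorname{diag}(t^{3/2}\id,t^{1/2}\id)$, so that $\det S_t=t^{2d}$.

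\begin{lemma}\label{lem:short}
For $0<\tau\le\tau_0$ we have $\abs{\dot u}\le\tau^{-3/2}$, $\abs u\le\tau^{-1/2}$ on $[0,\tau]$, and
\[
c\,\tau^{-2d}\ee^{-C|S_\tau^{-1}z|^2}\le f(\tau,z)\le C\tau^{-2d}\ee^{-c|S_\tau^{-1}z|^2}.
\]
The same bounds hold for $\check g$ when $0<\tau\le\tau_1$.
\end{lemma}

\begin{proof}
By the definition of $\tau_0$, $\abs{u(0)}\le\frac12\tau^{-1/2}$ and $\abs{\dot u}\le\frac18\tau^{-3/2}$. Hence $|S_\tau^{-1}\bar z(\tau)|\le C$, and \eqref{eq:known} applies. At the other end we have in the same way
\[
\abs{\bar v(1)-\bar v(1-\tau)}\le\tau^{1/2},\qquad \abs{\bar x(1)-\bar x(1-\tau)-\tau\bar v(1-\tau)}\le\tau^{3/2},
\]
and we use \eqref{eq:known} together with $|S_\tau^{-1}(x+\tau v,v)|\asymp|S_\tau^{-1}z|$.
\end{proof}

The next lemma says that, after time $\tau_0$, the forcing $u$ dominates the diffusion in an integrated sense.

\begin{lemma}\label{lem:eps}
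Let $\epsilon_0(t)=\min\{1,(t\abs{u(t)}^2)^{-1/3}\}$. Then $\int_{\tau_0}^{1/2}\epsilon_0(t)\,t^{-1}\dx t\le C$.
\end{lemma}

\begin{proof}
If $\abs p+\abs q=1$, then $\int_1^2\abs{p+tq}^{-2/3}\dx t\le C$. Indeed, either $\abs q\le\frac14$ and $\abs{p+tq}\ge\frac14$ on $[1,2]$, or $\abs{p+tq}\ge\frac14\abs{t-t_*}$ for some $t_*\in\R$. By scaling,
\[
\int_r^{2r}\epsilon_0(t)\frac{\mathrm dt}t\le C\big(r^{1/2}\abs{u(0)}+r^{3/2}\abs{\dot u}\big)^{-2/3}.
\]
If $\abs{u(0)}^2+\abs{\dot u}^{2/3}\ge1$, the right-hand side is at most $C2^{-j/3}$ for $r=2^j\tau_0$, and we sum over $j\ge0$. Otherwise $\tau_0\ge\frac18$ and the claim is trivial.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $0<t_0<t_1<1$ and $\beta\in C^2([0,\infty))$. Let $\psi\in C^1([t_0,t_1]\times\R^{2d})$ decay, together with its first derivatives, faster than any power of $\abs z$. Then
\begin{align*}
\Big[\int\beta(f)\psi\dx z\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\!\!\int\Big(&\beta(f)Z\psi-\beta'(f)\langle\fra\nabla_vf,\nabla_v\psi\rangle\\
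&-\beta''(f)\,\psi\abs{\nabla_vf}_\frs^2\Big)\dx z\dx t .
\end{align*}
If $\beta(r)=r^2$, one may add a constant to $\psi$. The corresponding statement holds for $\check g$.
\end{lemma}

\begin{proof}
In the original coordinates, mollify by averaging over left translations of the Galilean group. These commute with $Y$ and $\nabla_v$, so the smooth function $f_\epsilon$ satisfies $Yf_\epsilon=\nabla_v\cdot(\fra\nabla_vf)_\epsilon$. Moreover, $f_\epsilon\to f$ locally uniformly, while $\nabla_vf_\epsilon\to\nabla_vf$ and $(\fra\nabla_vf)_\epsilon\to\fra\nabla_vf$ in $L^2_{\mathrm{loc}}$. The classical chain rule thus gives the identity for compactly supported $\psi$. A cut-off gives the general case, because $f$ is bounded and $\nabla_vf\in L^2$. The case $\beta(r)=r^2$, $\psi=1$ is the energy equality.
\end{proof}

Let $e(t)=u(t)/\abs{u(t)}$ and $\Pi(t)=\id-e\otimes e$. If $u(0)$ and $\dot u$ are linearly dependent, then $\Pi$ is constant; at a zero of $u$ we take either one-sided limit for $e$. Otherwise $e$ runs monotonically through an arc of length less than $\pi$. In both cases $\Pi$ is smooth and $\int_0^1|\dot\Pi|\dx t\le C$.

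For symmetric coefficients we treat both envelopes together. We let $(\kappa,\kappa')$ stand for $(\lambda,\Lambda)$ or $(\Lambda,\lambda)$, and we put
\begin{equation}\label{eq:M}
M(t)=e\otimes e+\sqrt{\kappa'/\kappa}\;\Pi,\qquad \nu=\tr M-d=(d-1)\big(\sqrt{\kappa'/\kappa}-1\big).
\end{equation}
The factor $d-1$ comes from the following lemma: a large vector $P$ forces an extremal matrix to have an eigenvector close to the direction of $P$.

\begin{lemma}\label{lem:alg}
Let $\alpha,\alpha',N>0$, let $e$ be a unit vector, $\Pi=\id-e\otimes e$, $P=Ne+P'$ and $Q\in\R^d$. Put $r=\abs{P'}+\abs Q$. Let $A$ be a symmetric matrix for which one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha'\,\id\le A\le\alpha\,\id$;
\item[(ii)] $A=\alpha\,n\otimes n+\alpha'(\id-n\otimes n)$, where $n=P/\abs P$, and $n=e$ if $P=0$.
\end{enumerate}
Then $\abs P_A^2\le\alpha\abs P^2$ and, with $C=C(\alpha,\alpha')$,
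\[
\abs P_A^2+\abs Q_{A^{-1}}^2\le\alpha\abs P^2+\frac{(Q\cdot e)^2}\alpha+\frac{\abs{\Pi Q}^2}{\alpha'}+Cr^2\min\Big\{1,\frac rN\Big\}.
\]
\end{lemma}

\begin{proof}
The first claim is clear. As $\abs Q^2_{A^{-1}}\le Cr^2$, we may assume in the second that $r/N$ is as small as we like in terms of $\alpha,\alpha'$. In case (ii) it follows from $\abs{n-e}\le2r/N$.

In case (i), write $A=\alpha\,\id-(\alpha-\alpha')m$ with $0\le m\le\id$. By convexity of $x\mapsto1/x$ we have $A^{-1}\le\frac1\alpha\id+(\frac1{\alpha'}-\frac1\alpha)m$. The left-hand side is therefore at most
\[
\alpha\abs P^2+\frac{\abs Q^2}\alpha+\Big(\frac1{\alpha'}-\frac1\alpha\Big)\big(\abs Q_m^2-\alpha\alpha'\abs P_m^2\big).
\]
Let $\zeta=(Q\cdot e)/(P\cdot e)$, so that $\abs\zeta\le2r/N$ and $Q=\zeta P+\Pi Q-\zeta\Pi P'$. Then $\abs Q_m\le\abs\zeta\abs P_m+\abs{\Pi Q}+\abs\zeta r$, and the Cauchy--Schwarz inequality gives
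\[
\abs Q_m^2-\alpha\alpha'\abs P_m^2\le\frac{(\abs{\Pi Q}+\abs\zeta r)^2}{1-\zeta^2/(\alpha\alpha')}\le\abs{\Pi Q}^2+C\frac{r^3}N.\qedhere
\]
\end{proof}

\section{Nash's $G$ bound along Gaussian bridges}\label{sec:G}

Let $\tau\in(0,\frac14]$, $\theta\in\{0,\frac13\}$ and
\[
\mu(t)=\Big(\frac{\min\{t,1-t\}}\tau\Big)^\theta .
\]
Let $D(t)$, $0<t<1$, be a continuous family of symmetric $d\times d$ matrices with $D\asymp\mu\,\id$ as quadratic forms. With the $2d\times d$ matrix $m_r=\binom{r\,\id}{\id}$ we define
\[
\Sigma_+(t)=2\int_0^tm_{t-r}D(r)m_{t-r}^T\dx r,\qquad \Sigma_-(t)=2\int_t^1m_{t-r}D(r)m_{t-r}^T\dx r .
\]
The centred Gaussian densities $\gamma_\pm(t,\cdot)$ with these covariances solve $Y\gamma_\pm=\pm\nabla_v\cdot(D\nabla_v\gamma_\pm)$, as one sees by Fourier transform. Hence
\[
Y(\gamma_+\gamma_-)=\nabla_v\cdot(\gamma_-D\nabla_v\gamma_+-\gamma_+D\nabla_v\gamma_-),
\]
and $\int\gamma_+\gamma_-\dx z$ does not depend on $t$. The \emph{bridge} $\rho=\gamma_+\gamma_-/\int\gamma_+\gamma_-\dx z$ is the centred Gaussian density with covariance $\Sigma=(\Sigma_+^{-1}+\Sigma_-^{-1})^{-1}$. Put
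\[
U_\pm=\nabla_v\log\gamma_\pm,\qquad U=\nabla_v\log\rho=U_++U_-,\qquad b'=D(U_--U_+),\qquad b=u+b'.
\]
Then
\begin{equation}\label{eq:cont}
Z\rho+\nabla_v\cdot(\rho b)=0 .
\end{equation}
We write $\EE$ for integration against $\rho(t,z)\dx z$. The fields $U_\pm$, $U$ and $b'$ are linear in $z$, so they are centred Gaussian vectors under $\EE$.

\begin{lemma}\label{lem:cov}
For $0<t\le\frac12$,
\[
\Sigma(t)\asymp\mu(t)S_t^2,\qquad \EE\abs{U_+}^2\le\frac C{t\mu(t)},\qquad \EE\abs{U_-}^2\le\frac C{\mu(t)}.
\]
If $\theta=0$ and $\omega(t)=\frac1t\int_0^t\abs{D(r)-D(t)}\dx r$, then moreover
\begin{equation}\label{eq:fisher}
\EE[U\otimes U]=\frac2tD(t)^{-1}+O\Big(1+\frac{\omega(t)}t\Big).
\end{equation}
For $t\ge\frac12$ the same holds after replacing $t$ by $1-t$ and $D$ by $D(1-\cdot)$ on the right-hand sides and exchanging $U_+$ and $U_-$.
\end{lemma}

\begin{proof}
Let $t\le\frac12$. We have $\mu\le\mu(t)$ on $(0,t)$ and $\mu\asymp\mu(t)$ on $(t/2,t)$, so $\Sigma_+(t)\asymp\mu(t)S_t^2$. Likewise $\Sigma_-(t)\asymp\mu(\frac12)\id$. Thus $\Sigma_+\le C\Sigma_-$ and $\Sigma\asymp\Sigma_+$. Denoting the lower right block by the index $vv$, we have
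\[
\EE[U\otimes U]=(\Sigma_+^{-1})_{vv}+(\Sigma_-^{-1})_{vv},\qquad \EE[U_\pm\otimes U_\pm]=(\Sigma_\pm^{-1}\Sigma\Sigma_\pm^{-1})_{vv}\le(\Sigma_\pm^{-1})_{vv}.
\]
This proves the first three estimates.

Now let $\theta=0$, and let $\Sigma_0$ be the matrix $\Sigma_+(t)$ computed with the constant coefficient $D(t)$. An explicit inversion gives $(\Sigma_0^{-1})_{vv}=\frac2tD(t)^{-1}$. The matrices $S_t^{-1}\Sigma_+S_t^{-1}$ and $S_t^{-1}\Sigma_0S_t^{-1}$ are comparable to the identity and differ by $O(\omega(t))$. The same is then true of their inverses, which gives \eqref{eq:fisher}. The case $t\ge\frac12$ follows by reflection.
\end{proof}

\begin{prop}[$G$ bound along a bridge]\label{prop:G}
Let $\fra\in\M$ and $0<\sigma_i\le\tau_i$, $i=0,1$, and assume $\mu(\sigma_0)=\mu(1-\sigma_1)=1$. Then
\[
\log\Gamma_*\ge2d\log\frac1{\sigma_0}-\frac14\int_{\sigma_0}^{1-\sigma_1}\EE\abs{b-\fra^TU}_{\frs^{-1}}^2\dx t-C .
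\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $\beta(r)=\log(r+\epsilon)$ and $\psi=\rho$. Writing $p=\nabla_v\log(f+\epsilon)$ and using \eqref{eq:cont}, we find
\begin{align*}
\big[\EE\log(f+\epsilon)\big]_{\sigma_0}^{1-\sigma_1}&=\int_{\sigma_0}^{1-\sigma_1}\EE\big[\abs p_\frs^2+(b-\fra^TU)\cdot p\big]\dx t\\
&\ge-\frac14\int_{\sigma_0}^{1-\sigma_1}\EE\abs{b-\fra^TU}_{\frs^{-1}}^2\dx t .
\end{align*}
We let $\epsilon\to0$ by monotone convergence. At time $\sigma_0$ we have $\Sigma\asymp S_{\sigma_0}^2$, so Lemma~\ref{lem:short} gives $\EE\log f\ge-2d\log\sigma_0-C$.

At time $1-\sigma_1$, Jensen's inequality and \eqref{eq:frame} give
\[
\log\Gamma_*=\log\EE\Big[\frac{fg}\rho\Big]\ge\EE\log f+\EE\log\frac g\rho .
\]
There $\Sigma\asymp S_{\sigma_1}^2$, hence $\rho\le C\sigma_1^{-2d}$. Lemma~\ref{lem:short} now shows that $\EE\log(g/\rho)\ge-C$.
\end{proof}

\section{The lower bounds on the fundamental solution}\label{sec:lower}

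For non-symmetric coefficients the cost in Proposition~\ref{prop:G} contains a term of size $\abs u\abs U$. We reduce it by using a bridge that is much wider than the diffusive scale.

\begin{proof}[Proof of the lower bound in \eqref{eq:gen}]
Take $\tau=\sigma_0=\sigma_1=\min\{\tau_0,\tau_1\}$, $\theta=\frac13$ and $D=\mu\,\id$. By (\textbf{H1}) and \eqref{eq:H2},
\[
\abs{b-\fra^TU}_{\frs^{-1}}\le\lambda^{-1/2}\abs b+\Lambda^{1/2}\abs U .
\]
Since $\EE\abs b^2=\abs u^2+\EE\abs{b'}^2$, it follows that
\[
\EE\abs{b-\fra^TU}_{\frs^{-1}}^2\le\frac{\abs u^2}\lambda+C\Big(\EE\abs{b'}^2+\abs u\,(\EE\abs U^2)^{1/2}+\EE\abs U^2\Big).
\]
We have $\abs u\le\max\{\abs{u(0)},\abs{u(1)}\}\le\tau^{-1/2}$. For $\tau\le t\le\frac12$, Lemma~\ref{lem:cov} gives
\[
\EE\abs{b'}^2\le\frac{C\mu}t=C\tau^{-1/3}t^{-2/3},\qquad \EE\abs U^2\le\frac C{t\mu}=C\tau^{1/3}t^{-4/3}.
\]
Each of the three error terms is thus at most $C\tau^{-1/3}t^{-2/3}$. On $[\frac12,1-\tau]$ the same holds with $1-t$ in place of $t$. Proposition~\ref{prop:G} yields $\log\Gamma_*\ge-\E/\lambda-C\tau^{-1/3}$, and we conclude with \eqref{eq:tau}.
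\end{proof}

For symmetric coefficients the best bridge has diffusivity $\kappa$ in the direction of the forcing and $\sqrt{\lambda\Lambda}$ in the orthogonal directions.

\begin{prop}\label{prop:low}
The inequality
\[
\Gamma_*\ge c\,(\tau_0\tau_1)^\nu\ee^{-\E/\kappa}
\]
holds for every $\fra\in\Ms$ if $\kappa=\lambda$, and for some $\fra\in\Ms$ if $\kappa=\Lambda$.
\end{prop}

\begin{proof}
Take $\theta=0$, $\sigma_i=\tau_i$ and $D=\kappa M$, with $M$ from \eqref{eq:M}. The bridge does not depend on $\fra$. We use Lemma~\ref{lem:alg} with
\[
A=\fra^{-1},\qquad(\alpha,\alpha')=(1/\kappa,1/\kappa'),\qquad P=b=\abs ue+b',\qquad Q=U .
\]
If $\kappa=\lambda$, every $\fra\in\Ms$ satisfies (i). If $\kappa=\Lambda$, we \emph{define} $\fra\in\Ms$ for $0<t<1$ by (ii). In both cases, with $r=\abs{b'}+\abs U$,
\begin{align}
\abs{b-\fra U}^2_{\fra^{-1}}&=\abs b^2_{\fra^{-1}}+\abs U_\fra^2-2b\cdot U\notag\\
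&\le\frac{\abs b^2}\kappa+\kappa\abs{MU}^2-2b\cdot U+Cr^2\min\Big\{1,\frac r{\abs u}\Big\}.\label{eq:cost}
\end{align}

Let $t\le\frac12$ and $\eta(t)=t^{-1/2}+\omega(t)/t$. We have $b'=-DU+2DU_-$, so Lemma~\ref{lem:cov} gives
\begin{align*}
\frac1\kappa\EE\abs b^2&=\frac{\abs u^2}\kappa+\frac{2\tr M}t+O(\eta),\\
\kappa\,\EE\abs{MU}^2&=\frac{2\tr M}t+O(\eta),\\
\EE[b\cdot U]&=-\frac{2d}t+O(\eta).
\end{align*}
As $b'$ and $U$ are Gaussian, $\EE r^2\le Ct^{-1}$ and $\EE r^3\le Ct^{-3/2}$. The last term in \eqref{eq:cost} therefore has mean at most $C\epsilon_0(t)/t$. Altogether,
\[
\frac14\EE\abs{b-\fra U}^2_{\fra^{-1}}\le\frac{\abs u^2}{4\kappa}+\frac{\tr M+d}t+C\Big(\eta+\frac{\epsilon_0}t\Big).
\]
The last term has a bounded integral over $(\tau_0,\frac12)$. This follows from Lemma~\ref{lem:eps} and from
\[
\int_0^{1/2}\frac{\omega(t)}t\dx t\le\int_0^{1/2}\frac1{t^2}\int_0^tq\,|\dot D(q)|\dx q\dx t\le\int_0^{1/2}|\dot D|\dx q\le C .
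\]

For $t\ge\frac12$ we have $b'=DU-2DU_+$. The computation is the same, except that the main term of $\EE[b\cdot U]$ changes sign. So $(\tr M+d)/t$ is replaced by $(\tr M-d)/(1-t)$, and the error has a bounded integral over $(\frac12,1-\tau_1)$. Proposition~\ref{prop:G} now gives
\[
\log\Gamma_*\ge2d\log\frac1{\tau_0}-\frac\E\kappa-(\tr M+d)\log\frac1{\tau_0}-(\tr M-d)\log\frac1{\tau_1}-C,
\]
which is the claim.
\end{proof}

\begin{remark}
Integrating \eqref{eq:gen} extends the $G$ bound of \cite[Lemma~1.1]{DN} to arbitrary poles, with the sharp leading term. If $\E_0$ denotes the energy between $(0,x,v)$ and $(1,0,0)$, then
\[
\int_{\R^{2d}}\ee^{-\pi(\abs y^2+\abs w^2)}\log\Gamma_\fra(1,y,w,0,x,v)\dx(y,w)\ge-\frac{\E_0}\lambda-C\big(1+\E_0^{1/3}\big).
\]
Indeed, the Gaussian mean of $\E$ is $\E_0$ plus a dimensional constant, and Jensen's inequality handles $\E^{1/3}$.
\end{remark}

\section{The upper bounds and optimality}\label{sec:upper}

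We begin with a weighted energy estimate which contains a free vector field $B$.

\begin{lemma}\label{lem:energy}
Let $0<t_0<t_1<1$. Let $\phi$ be smooth on $[t_0,t_1]\times\R^{2d}$ with $\phi\to\infty$ as $\abs z\to\infty$, uniformly in $t$, and put $P=\nabla_v\phi$. Let $B$ be a measurable vector field, of class $C^1$ in $v$, such that $B$ and $\nabla_vB$ are locally bounded and $B\cdot P$ is bounded. Assume that
\[
\RR:=2Z\phi+2\abs P_\frs^2+\frac12\abs{B-2\frk^TP}_{\frs^{-1}}^2+\nabla_v\cdot B\le\vartheta(t)
\]
almost everywhere, where $\vartheta$ is bounded and measurable. Then $\I(t)=\int f^2\ee^{2\phi}\dx z$ satisfies
\[
\I(t_1)\le\I(t_0)\exp\Big(\int_{t_0}^{t_1}\vartheta\dx t\Big).
\]
\end{lemma}

\begin{proof}
We first compute for a weight $\phi$ that is constant, and a field $B$ that vanishes, for large $\abs z$. Take $\beta(r)=r^2$ and $\psi=\ee^{2\phi}$ in Lemma~\ref{lem:chain}, and add $0=\int\nabla_v\cdot(f^2\ee^{2\phi}B)\dx z$. This gives
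\begin{align*}
\dot\I=\int\ee^{2\phi}\Big(&f^2\big(2Z\phi+2B\cdot P+\nabla_v\cdot B\big)\\
&-2\abs{\nabla_vf}^2_\frs-2f\,\nabla_vf\cdot(2\fra^TP-B)\Big)\dx z .
\end{align*}
The second line is at most $\frac12f^2\abs{2\fra^TP-B}^2_{\frs^{-1}}$. Since $\fra^T=\frs+\frk^T$, we have
\[
\frac12\abs{2\fra^TP-B}^2_{\frs^{-1}}+2B\cdot P=2\abs P_\frs^2+\frac12\abs{B-2\frk^TP}^2_{\frs^{-1}}.
\]
Hence $\dot\I\le\int f^2\ee^{2\phi}\RR\dx z$.

In the general case we may assume $\I(t_0)<\infty$. Let $h$ be smooth, concave and nondecreasing, with $h(r)=r$ for $r\le1$ and $h$ constant on $[2,\infty)$. Apply the computation to $\phi_N=Nh(\phi/N)$ and $B_N=h'(\phi/N)B$. As $0\le h'\le1$ and the quadratic terms of $\RR$ are nonnegative,
\[
\RR_N\le h'(\phi/N)\,\vartheta+N^{-1}\|h''\|_\infty\|B\cdot P\|_\infty .
\]
Gronwall's lemma and Fatou's lemma show that $\I$ is bounded on $[t_0,t_1]$. By dominated convergence, $\I(t')\le\I(t)+\int_t^{t'}\vartheta\I$ for all $t<t'$ in this interval. Thus $\I(t)\exp(-\int_{t_0}^t\vartheta)$ is nonincreasing.
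\end{proof}

We now fix the weight on $[\tau_0,\frac12]$. Let $\kappa\in\{\lambda,\Lambda\}$ and $T=t+K\tau_0$, where $K\ge1$ is chosen below. Put $\phi=\ell+q/(2\kappa)$ with
\[
\ell=\frac{u(t)\cdot v-\dot u\cdot x}{2\kappa}+\frac1{4\kappa}\int_0^t\abs u^2,\qquad q=\frac{\abs v^2}T-\frac{3x\cdot v}{T^2}+\frac{3\abs x^2}{T^3}\ge0,
\]
and let $W=\nabla_vq=2v/T-3x/T^2$. Direct computation gives
\[
Z\ell=-\frac{\abs u^2}{4\kappa},\qquad Yq=-\abs W^2,\qquad\nabla_vW=\frac2T\id,\qquad P=\frac{u+W}{2\kappa}.
\]
Consequently $Z\phi+\kappa\abs P^2=-\abs W^2/(4\kappa)$, and
\begin{equation}\label{eq:R}
\RR=-\frac{\abs W^2}{2\kappa}+2\big(\abs P_\frs^2-\kappa\abs P^2\big)+\frac12\abs{B-2\frk^TP}^2_{\frs^{-1}}+\nabla_v\cdot B .
\end{equation}

At time $\tau_0$ we have $q\le CK^{-1}|S_{\tau_0}^{-1}z|^2$ and, by Lemma~\ref{lem:short}, $\abs\ell\le C(1+|S_{\tau_0}^{-1}z|)$. By the same lemma, we can fix $K=K(d,\lambda,\Lambda)$ so large that
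\begin{equation}\label{eq:init}
\I(\tau_0)\le C\tau_0^{-2d}\qquad\text{for every }\fra\in\M .
\end{equation}

Let $\check\ell,\check\phi,\check\I$ be the corresponding objects for $\check g$, built from $u(1-\cdot)$ and $\tau_1$. Then $\ell(\frac12,x,v)+\check\ell(\frac12,x,-v)=\E/\kappa$. Since $\phi\ge\ell$ and $\check\phi\ge\check\ell$, the Cauchy--Schwarz inequality in \eqref{eq:frame} yields
\begin{equation}\label{eq:CS}
\Gamma_*\le\ee^{-\E/\kappa}\,\I(\tfrac12)^{1/2}\,\check\I(\tfrac12)^{1/2}.
\end{equation}
To estimate $\I(\frac12)$ we will impose conditions on $\fra$ only for $t<\frac12$. For $\check\I(\frac12)$ they concern only $t>\frac12$. We may therefore construct the two halves of a coefficient independently.

\begin{proof}[Proof of the upper bound in \eqref{eq:gen}]
Take $\kappa=\Lambda$ and $B=0$. By \eqref{eq:H2} we have $\abs P_\frs^2+\abs{\frk^TP}^2_{\frs^{-1}}\le\Lambda\abs P^2$, so $\RR\le0$. Hence $\I(\frac12)\le C\tau_0^{-2d}$, and likewise $\check\I(\frac12)\le C\tau_1^{-2d}$. Now use \eqref{eq:CS} and \eqref{eq:tau}.
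\end{proof}

\begin{prop}\label{prop:up}
The inequality
\[
\Gamma_*\le C\,(\tau_0\tau_1)^\nu\ee^{-\E/\kappa}
\]
holds for every $\fra\in\Ms$ if $\kappa=\Lambda$, and for some $\fra\in\Ms$ if $\kappa=\lambda$.
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:alg} with
\[
A=\fra,\qquad(\alpha,\alpha')=(\kappa,\kappa'),\qquad P=\frac{\abs ue+W}{2\kappa},\qquad Q=\frac B2 .
\]
If $\kappa=\Lambda$, every $\fra\in\Ms$ satisfies (i). If $\kappa=\lambda$, we define $\fra$ for $\tau_0<t<\frac12$ by (ii). We define it by the reflected construction for $\frac12<t<1-\tau_1$, and by $\lambda\,\id$ at all other times.

Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For constants $\delta\in(0,1)$ and $L\ge1$, put
\[
\epsilon(t)=\min\{1,L\epsilon_0(t)\},\qquad B=-(1-\epsilon)\,\chi\Big(\frac{\abs W}{\delta\epsilon\abs u}\Big)MW,
\]
with $B=0$ when $\epsilon=1$. Then $\abs B\le C\abs W$ and $\abs{\nabla_vB}\le C/T$, with $C$ independent of $\delta$ and $L$. Also $B\cdot P$ is bounded, because $\abs W\le\abs u$ wherever $B\ne0$.

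Where $B\neq0$, we have $\abs W\le\delta\epsilon\abs u$, and Lemma~\ref{lem:alg} gives
\begin{align*}
2\big(\abs P_\fra^2-\kappa\abs P^2\big)+\frac12\abs B^2_{\fra^{-1}}&\le\frac{(1-\epsilon)^2}{2\kappa}\abs W^2+C\frac{\abs W^3}{\abs u}\\
&\le\Big(\frac{1-\epsilon}{2\kappa}+C\delta\epsilon\Big)\abs W^2 .
\end{align*}
Where $B=0$, the left-hand side is nonpositive. We fix $\delta$ so that $C\delta\le1/(4\kappa)$. Then \eqref{eq:R} gives, everywhere,
\[
\RR\le-\frac\epsilon{4\kappa}\abs W^2+\nabla_v\cdot B .
\]
We claim that, for $L$ large,
\[
\RR\le\vartheta(t):=-(1-\epsilon)\frac{2\tr M}T .
\]
This is clear if $\epsilon=1$. If $\epsilon<1$ and $\abs W\le\frac12\delta\epsilon\abs u$, then $\nabla_v\cdot B=\vartheta$. In the remaining case $\epsilon^3\abs u^2=L^3/t\ge L^3/T$ and $\abs W>\frac12\delta\epsilon\abs u$, so that
\[
\RR\le-\frac{\delta^2L^3}{16\kappa T}+\frac CT\le-\frac{2\tr M}T
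\]
once $L=L(d,\lambda,\Lambda)$ is large enough. This proves the claim.

We have $\int_{\tau_0}^{1/2}T^{-1}\dx t\ge\log(1/\tau_0)-C$, and $\int_{\tau_0}^{1/2}\epsilon\,T^{-1}\dx t\le C$ by Lemma~\ref{lem:eps}. Lemma~\ref{lem:energy} and \eqref{eq:init} therefore give
\[
\I(\tfrac12)\le C\tau_0^{2\tr M-2d}=C\tau_0^{2\nu}.
\]
In the same way $\check\I(\frac12)\le C\tau_1^{2\nu}$, and \eqref{eq:CS} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Propositions~\ref{prop:low} and~\ref{prop:up} with $\kappa=\lambda$ show that the infimum of $\Gamma_*$ over $\Ms$ is comparable to $(\tau_0\tau_1)^\nu\ee^{-\E/\lambda}$. With $\kappa=\Lambda$ they show that the supremum is comparable to $(\tau_0\tau_1)^\nu\ee^{-\E/\Lambda}$. It remains to insert \eqref{eq:tau} and \eqref{eq:M}.
\end{proof}

It remains to prove \eqref{eq:genopt}. We use the skew-symmetric part to create a shear flow that opposes the forcing in a layer of width $\abs u^{1/3}$ around the trajectory. Crossing against the flow and leaving the layer then both cost $\abs u^{2/3}$.

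\begin{proof}[Proof of \eqref{eq:genopt}]
Take $\kappa=\lambda$. Since $d\ge2$, there is a measurable family of unit vectors $e'(t)\perp e(t)$. Let $k_0=\sqrt{\lambda(\Lambda-\lambda)}>0$ and $\sigma(t)=(1+\abs{u(t)})^{1/3}$. Define $\fra=\lambda\,\id+\frk$, where
\[
\frk=k_0\tanh\Big(\frac{W\cdot e'}\sigma\Big)(e'\otimes e-e\otimes e')\qquad\text{for }\tfrac14<t<\tfrac12,
\]
and $\frk=0$ at all other times. Here $(e'\otimes e)\xi=(e\cdot\xi)e'$. By \eqref{eq:H2}, $\fra\in\M$.

Choose $B=2\frk^TP$, so that $B\cdot P=0$. Then \eqref{eq:R} reduces to $\RR=-\abs W^2/(2\lambda)+\nabla_v\cdot B$, which is nonpositive for $t<\frac14$. For $\frac14<t<\frac12$ the second derivatives of $\phi$ drop out of $\nabla_v\cdot B$ by skew-symmetry, and we get
\[
\RR=-\frac{\abs W^2}{2\lambda}-\frac{2k_0}{\lambda T\sigma}\tanh'\Big(\frac{W\cdot e'}\sigma\Big)\big(\abs u+W\cdot e\big).
\]
On this interval $T\asymp1$. Young's inequality absorbs the term $W\cdot e$, and $\abs u/\sigma\ge\sigma^2-1$. Distinguishing the cases $\abs W\le\sigma$ and $\abs W>\sigma$, we obtain
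\[
\RR\le C-\frac{\abs W^2}{4\lambda}-c\,\sigma^2\tanh'\Big(\frac{W\cdot e'}\sigma\Big)\le C-c\,\sigma^2\le C-c\abs u^{2/3}.
\]
By homogeneity and compactness in the finite-dimensional space of affine maps, $\int_{1/4}^{1/2}\abs u^{2/3}\dx t\ge c\,\E^{1/3}$. Lemma~\ref{lem:energy} and \eqref{eq:init} now give $\I(\frac12)\le C\tau_0^{-2d}\ee^{-c\E^{1/3}}$.

For $t>\frac12$ we have $\fra=\lambda\,\id$, and the choice $B=0$ gives $\check\I(\frac12)\le C\tau_1^{-2d}$. By \eqref{eq:CS},
\[
\Gamma_*\le CH^d\,\ee^{-c\E^{1/3}}\ee^{-\E/\lambda}.
\]
Since $H\le C(1+\E)^2$, the factor $H^d$ is absorbed by decreasing $c$. This completes the proof of Theorem~\ref{thm:gen}.
\end{proof}

\begin{remark}
The extremal coefficients depend on the pair of points. However, $\Gamma_\fra(t,\cdot,s,\cdot)$ depends only on the restriction of $\fra$ to the time interval $(s,t)$. Placing the examples on disjoint time intervals, one obtains a single coefficient that saturates any one of the optimal bounds along a sequence of pairs of points with $\E\to\infty$.
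\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} F.~Anceschi and A.~Rebucci, \emph{On the fundamental solution for degenerate Kolmogorov equations with rough coefficients}, arXiv:2112.06042.

\bibitem{Ar} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.

\bibitem{Au} P.~Auscher, \emph{Fundamental solutions to Kolmogorov-Fokker-Planck equations with unbounded lower order terms}, arXiv:2611.02886.

\bibitem{AIN} P.~Auscher, C.~Imbert and L.~Niebel, \emph{Fundamental solutions to Kolmogorov-Fokker-Planck equations with rough coefficients: existence, uniqueness, upper estimates}, arXiv:2403.17468.

\bibitem{AN} P.~Auscher and L.~Niebel, \emph{Existence and upper bounds of fundamental solutions to kinetic equations with rough non-local diffusion}, arXiv:2610.06214.

\bibitem{CGP} Y.~Chen, T.~T. Georgiou and M.~Pavon, \emph{On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint}, J. Optim. Theory Appl. 169 (2016), 671--691.

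\bibitem{Da} E.~B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.

\bibitem{DMNZ} H.~Dietert, C.~Mouhot, L.~Niebel and R.~Zacher, \emph{Critical trajectories in kinetic geometry}, arXiv:2508.14868.

\bibitem{DN} H.~Dietert and L.~Niebel, \emph{Nash's $G$ bound for the Kolmogorov equation}, arXiv:2510.21621.

\bibitem{FS} E.~B. Fabes and D.~W. Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. 96 (1986), 327--338.

\bibitem{Ga} P.~Gaddy, \emph{Nash-Aronson estimate for the linear kinetic Fokker-Planck equation}, arXiv:2604.22944.

\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot and A.~F. Vasseur, \emph{Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 253--295.

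\bibitem{LP} A.~Lanconelli and A.~Pascucci, \emph{Nash estimates and upper bounds for non-homogeneous Kolmogorov equations}, arXiv:1606.06453.

\bibitem{LPP} A.~Lanconelli, A.~Pascucci and S.~Polidoro, \emph{Gaussian lower bounds for non-homogeneous Kolmogorov equations with measurable coefficients}, J. Evol. Equ. 20 (2020), 1399--1417.

\bibitem{Na} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{No} J.~R. Norris, \emph{Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds}, Acta Math. 179 (1997), 79--103.

\bibitem{NS} J.~R. Norris and D.~W. Stroock, \emph{Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients}, Proc. London Math. Soc. (3) 62 (1991), 373--402.

\bibitem{Si} A.~Sikora, \emph{Sharp pointwise estimates on heat kernels}, Quart. J. Math. Oxford Ser. (2) 47 (1996), 371--382.

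\end{thebibliography}

\end{document}
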